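\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\vA}{\mathcal{A}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\Ends}{\operatorname{Ends}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Surgery along rays and the omnipresent arc graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fanoni, Ghaswala and McLeay on the hyperbolicity of the omnipresent arc graph, and of their two theorems on homeomorphic subsurfaces. No hyperbolicity criterion is used: Gromov's four-point inequality, with an explicit constant, comes directly from the fact that surgery along a ray does not increase distances.
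\end{abstract}

\maketitle

\section{Introduction}
Fix a ray on a surface and modify each arc meeting it as follows: run along the arc until it hits the ray, then leave along the ray. Disjoint arcs can still be made disjoint afterwards, so this operation does not increase distances in a graph of arcs. We show that this elementary fact leads quickly to Gromov hyperbolicity, and we use it to give a simpler proof of the main result of Fanoni, Ghaswala and McLeay \cite{FGM}.

Their work concerns \emph{one-cut homeomorphic subsurfaces} of a surface $\Sigma$, meaning complementary components of essential separating arcs which are homeomorphic to $\Sigma$. Such subsurfaces detect infinite type.

\begin{thmintro}[\cite{FGM}]\label{thm:A}
The surfaces having a one-cut homeomorphic subsurface are exactly those of infinite type.
\end{thmintro}

An arc between two different ends is \emph{omnipresent} if it cannot be isotoped off any such subsurface. On \emph{stable} surfaces (Definition \ref{def:stable}) this depends only on the ends of the arc. Write $\vF$ for the set of ends whose orbit under the mapping class group $\MCG(\Sigma)$ is finite.

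\begin{thmintro}[\cite{FGM}]\label{thm:B}
On a stable surface, the omnipresent arcs are exactly the arcs joining two different ends in $\vF$.
\end{thmintro}

The \emph{omnipresent arc graph} $\Omega(\Sigma)$ has a vertex for each isotopy class of omnipresent arcs, and an edge whenever two classes have disjoint representatives. Here is the main theorem, to which we add an explicit constant.

\begin{thmintro}[\cite{FGM}]\label{thm:C}
Let $\Sigma$ be a stable surface with $|\vF|\geq 3$. Then $\Omega(\Sigma)$ is connected, and any four vertices satisfy
\begin{equation}\label{eq:four}
d(\alpha,\beta)+d(\gamma,\omega)\leq\max\{d(\alpha,\gamma)+d(\beta,\omega),\ d(\alpha,\omega)+d(\beta,\gamma)\}+22.
\end{equation}
In particular, $\Omega(\Sigma)$ is $\delta$-hyperbolic for a universal $\delta$. Unless $\Sigma$ is the thrice-punctured sphere, the orbits of $\MCG(\Sigma)$ on $\Omega(\Sigma)$ are unbounded.
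\end{thmintro}

Inequality \eqref{eq:four} is Gromov's definition of hyperbolicity (see \cite[III.H.1]{BH}). The thrice-punctured sphere, whose graph is a triangle, is also excluded in \cite[Section 6]{FGM}.

\subsection{Other proofs of hyperbolicity}
The proof in \cite{FGM} uses the unicorn arcs of Hensel, Przytycki and Webb \cite{HPW}, which describe Hatcher's surgery \cite{Hatcher}. It attaches a connected subgraph to every pair of arcs, and this requires following infinite sequences of unicorns. It then appeals to the guessing geodesics lemma \cite{MS,Bowditch}. The same criterion is used for finite-type surfaces in \cite{DFV,Kopreski}, and Bar-Natan and Verberne \cite{BNV} adapt the method of \cite{FGM} to the grand arc graph. The proof in \cite{HPW} has its own subdivision argument in place of the criterion, while Clay, Rafi and Schleimer \cite{CRS} verify the Masur--Minsky axioms for surgery sequences.

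Our argument needs no such step and uses only finite sequences of unicorns. Its central point is that any unicorn $x$ of two arcs $\alpha$ and $\beta$ satisfies
\[
d(\alpha,x)+d(x,\beta)\leq d(\alpha,\beta)+5,
\]
for the simple reason that two balls are disjoint (Proposition \ref{prop:between}). For the usual arc graph, an estimate of this kind follows from \cite[Proposition 4.2]{HPW}, which is the outcome of the subdivision argument. We prove it directly and deduce \eqref{eq:four} from it. We have not seen this route elsewhere. Its two inputs are known in other forms: Lemma \ref{lem:lipschitz} is the observation behind Hatcher's flow, and Lemma \ref{lem:slim} is the slim triangle lemma of \cite{HPW}, with the use of a third end from \cite[Lemma 5.7]{DFV}.

The ideas in Sections \ref{sec:complements}--\ref{sec:stable} (lassos, counting ends, shifting a sequence of neighbourhoods, and the finiteness of $\vF$) come from \cite{FGM}. We arrange them so that neither the description of the end spaces of arc complements nor the results of Mann and Rafi \cite{MR} are needed.

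\subsection{Plan of the paper}
Section \ref{sec:prelim} states the three standard results that we quote. Section \ref{sec:complements} constructs homeomorphic subsurfaces, and Sections \ref{sec:omni} and \ref{sec:stable} prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:graphs} contains the new argument and the proof of Theorem \ref{thm:C}; apart from the deduction of that theorem, it is independent of Sections \ref{sec:complements}--\ref{sec:stable}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces and ends}
Surfaces are connected and orientable, and only subsurfaces have boundary. The space $\Ends(\Sigma)$ is compact, metrisable and totally disconnected. It contains a nonplanar end exactly when the genus is infinite. A homeomorphism between sets of ends is always required to preserve both planarity and nonplanarity of ends, and is indicated by $\simeq$. We use the classification of surfaces in the form given by Richards' proof.

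\begin{thm}[\cite{Richards}]\label{thm:richards}
If $\Sigma$ and $\Sigma'$ have equal genus, every homeomorphism $\Ends(\Sigma)\simeq\Ends(\Sigma')$ is induced by an orientation-preserving homeomorphism $\Sigma\to\Sigma'$.
\end{thm}

Say that two ends, possibly of different surfaces, have the same \emph{type} if a homeomorphism between clopen neighbourhoods takes one to the other. Two ends of $\Sigma$ have the same type if and only if they lie in one $\MCG(\Sigma)$-orbit. Indeed, for distinct ends of the same type we can shrink the two neighbourhoods until they are disjoint, swap them, fix all other ends, and apply Theorem \ref{thm:richards}.

\subsection{Arcs and subsurfaces}
An \emph{arc} is a properly embedded line. A \emph{ray} is a properly embedded closed half-line, and its endpoint in $\Sigma$ is its \emph{tip}. Both are taken piecewise smooth. We write $\partial\alpha$ for the set of ends approached by $\alpha$, and call $\alpha$ \emph{2-ended} if $|\partial\alpha|=2$. A separating arc is \emph{essential} if neither of its sides is simply connected.

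When $\Sigma$ has at least three ends, we decompose it into pairs of pants and fix a hyperbolic metric in which the cuffs are geodesics of length one and the punctures are cusps. This metric is complete and of the first kind. The next statement is classical in finite type; for infinite type see \cite[Lemma A.0.1]{BW}.

\begin{thm}\label{thm:geodesic}
Each 2-ended arc is isotopic to a unique geodesic arc.
\end{thm}

As usual, the lifts of an arc and of its geodesic have the same endpoints at infinity, and disjoint lifts have unlinked endpoints. So disjoint arcs have disjoint or equal geodesics.

The last result is needed only for unbounded orbits, as in \cite{FGM}.

\begin{thm}[Masur--Minsky]\label{thm:MM}
Let $X$ be a finite-type surface with $\chi(X)\leq-2$ and at least one boundary component or puncture. The orientation-preserving homeomorphisms of $X$ fixing $\partial X$ pointwise act with unbounded orbits on the arc graph of $X$.
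\end{thm}

This holds because the curve graph has finitely many orbits of vertices and infinite diameter \cite[Theorem 1.1]{MM1}, and the natural map from arcs to curves is coarsely Lipschitz \cite[Lemma 2.2]{MM2}.

\section{Complements of arcs}\label{sec:complements}
Let $W\subset\Sigma$ be a properly embedded subsurface bounded by one simple closed curve. We denote by $\Sigma_W$ the surface obtained by replacing $W$ with a disk.

\begin{lemma}\label{lem:lasso}
Suppose that $W$ is not a disk and that $\Sigma_W$ is homeomorphic to $\Sigma$. If a ray $a$ meets $W$ only in its tip, then some one-cut homeomorphic subsurface is disjoint from $W\cup a$.
\end{lemma}

\begin{proof}
Let $H$ be a closed regular neighbourhood of $W\cup a$. Its boundary is a single arc $L$; put $S=\Sigma\sm H$. Replacing $W$ with a disk turns $H$ into a half-plane. Thus $\Sigma_W$ is $S\cup L$ with a collar $L\times[0,\infty)$ attached, and so is homeomorphic to $S$. The curve $\partial W$ bounds a disk on neither side, so neither $H$ nor $\Sigma\cong S$ is simply connected. Hence $L$ is essential.
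\end{proof}

\begin{lemma}\label{lem:remove}
Let $V\subset\Ends(\Sigma)$ be clopen with $\Ends(\Sigma)\sm V\simeq\Ends(\Sigma)$. An arc $\alpha$ from an end in $V$ to an end outside $V$ is disjoint from some one-cut homeomorphic subsurface.
\end{lemma}

\begin{proof}
Take a compact connected subsurface $K$ such that each component of $\Sigma\sm K$ has all or none of its ends in $V$. If the genus of $\Sigma$ is finite, let $K$ carry all of it. After adding to $K$ thin bands along the finitely many excursions of $\alpha$ which leave $K$ and return, we may assume that $\alpha\cap K$ is one segment.

Let $W_0$ be the closure of the union of the components of $\Sigma\sm K$ having an end in $V$. The segment $\alpha\cap K$ joins a boundary curve $c$ of $W_0$ to a curve of $\partial K$ outside $W_0$, so it does not separate $K$. We can therefore join $c$ to each of the other boundary curves of $W_0$ by disjoint bands in $K\sm\alpha$. Adding these to $W_0$ gives a subsurface $W$ with end space $V$, bounded by one curve which $\alpha$ crosses once.

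We have $\Ends(\Sigma_W)=\Ends(\Sigma)\sm V\simeq\Ends(\Sigma)$, so if $\Sigma$ has infinite genus then so does $\Sigma_W$. If $\Sigma$ has finite genus, then $\Sigma_W$ has the same genus, because removing the bands does not lower the genus of $K$. By Theorem \ref{thm:richards}, $\Sigma_W$ is homeomorphic to $\Sigma$. Apply Lemma \ref{lem:lasso} to the ray of $\alpha$ outside $W$.
\end{proof}

\section{Omnipresent arcs}\label{sec:omni}
One direction of Theorem \ref{thm:B} holds on every surface.

\begin{prop}\label{prop:omni}
An arc $\alpha$ joining distinct ends $e,f\in\vF$ meets every one-cut homeomorphic subsurface.
\end{prop}

\begin{proof}
Let $n<\infty$ be the number of ends of $\Sigma$ having the type of $e$ or of $f$. Suppose $\alpha$ misses a one-cut homeomorphic subsurface $S$, cut off by an arc $L$. Then $S$ also has $n$ ends of these types. Choose a compact subsurface $K\subset S$ such that they lie in distinct components of $S\sm K$.

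A thin collar of $L$ in $S$ is connected and misses $K$, so only one component of $S\sm K$ accumulates on $L$. Every other component is also a component of $\Sigma\sm K$, so its ends are ends of $\Sigma$, with unchanged types. They differ from $e$ and $f$, since $\alpha$ misses $S$. Together with $e$ and $f$, this gives $\Sigma$ at least $(n-1)+2$ ends of the given types, which is absurd.
\end{proof}

\section{Stable ends}\label{sec:stable}
The following notion is due to Mann and Rafi \cite{MR}; we use the formulation in \cite{FGM}.

\begin{defn}\label{def:stable}
A clopen neighbourhood $U$ of an end $e$ is \emph{stable} if $e$ has arbitrarily small clopen neighbourhoods homeomorphic to $U$. An end with such a neighbourhood is \emph{stable}, and so is a surface on which every end has one.
\end{defn}

\begin{lemma}\label{lem:finite}
If $\Sigma$ is stable, then $\vF$ is finite.
\end{lemma}

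\begin{proof}
Otherwise $\vF$ accumulates at an end $z$. A stable neighbourhood $U$ of $z$ contains infinitely many ends of $\vF$, hence one, say $e$, whose orbit does not contain $z$. Every neighbourhood of $z$ contains a clopen copy of $U$, and with it an end in the orbit of $e$. This is impossible, as that orbit is finite and avoids $z$.
\end{proof}

\begin{prop}\label{prop:notomni}
Let $e$ be a stable end with infinite orbit. An arc from $e$ to another end $f$ is disjoint from some one-cut homeomorphic subsurface.
\end{prop}

\begin{proof}
Choose distinct ends $e_0,e_1,\dots$ in the orbit of $e$, converging to an end $z$ different from all of them. Moving the whole sequence by a mapping class, we arrange that $e_0=e$. Let $U$ be a stable neighbourhood of $e$. Each $e_i$ has arbitrarily small clopen neighbourhoods $V_i\simeq U$. Take these pairwise disjoint, avoiding $z$, with diameters tending to zero and with $f\notin V_0$.

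Map each $V_i$ homeomorphically to $V_{i+1}$ and fix all other ends. This is a bijection $\Ends(\Sigma)\to\Ends(\Sigma)\sm V_0$. It is continuous because the $V_i$ are clopen and converge to the fixed point $z$, so by compactness it is a homeomorphism. Now use Lemma \ref{lem:remove} with $V=V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Propositions \ref{prop:omni} and \ref{prop:notomni}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An essential separating arc splits $\pi_1(\Sigma)$ as the free product of the nontrivial fundamental groups of its sides. If $\Sigma$ has finite type, both factors have smaller rank, so neither side is homeomorphic to $\Sigma$.

Let $\Sigma$ have infinite type. If its genus is infinite, apply Lemma \ref{lem:lasso} to a one-holed torus $W$. Otherwise $\Sigma$ has infinitely many ends, all planar, and by Proposition \ref{prop:notomni} it is enough to find a stable end with infinite orbit. If infinitely many ends are isolated, any of these will do. If not, the non-isolated ends form a clopen Cantor set, and any of its points will do.
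\end{proof}

\section{Graphs of 2-ended arcs}\label{sec:graphs}
Fix a set $P$ of at least three ends of an arbitrary surface $\Sigma$. In this section, arcs of $\Sigma$ are 2-ended with both ends in $P$. Let $\vA_2(\Sigma,P)$ be the graph of their isotopy classes, with edges given by disjointness and with metric $d$.

\begin{thm}\label{thm:graph}
\leavevmode
\begin{enumerate}
\item The graph $\vA_2(\Sigma,P)$ is connected.
\item Any four of its vertices satisfy \eqref{eq:four}.
\item If $P$ is finite and $\MCG(\Sigma)$-invariant, and $\Sigma$ is not the thrice-punctured sphere, then the orbits of $\MCG(\Sigma)$ are unbounded.
\end{enumerate}
\end{thm}

Theorem \ref{thm:C} is the case $P=\vF$: this set is finite by Lemma \ref{lem:finite}, and $\Omega(\Sigma)=\vA_2(\Sigma,\vF)$ by Theorem \ref{thm:B}.

Greek letters will denote vertices, always realised as geodesics, so that adjacent vertices are actually disjoint. The letters $x,y$ denote arcs which need not be geodesic, and distances refer to their classes.

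\subsection{Unicorns}
A \emph{unicorn} of $\alpha$ and $\beta$ is an arc $a\cup b$, where $a\subset\alpha$ and $b\subset\beta$ are rays with different ends which meet only in their common tip. All the edges we need come from one observation.

\begin{lemma}\label{lem:push}
If $y\sm x$ is connected, then $d(x,y)\leq1$.
\end{lemma}

\begin{proof}
Unless $y=x$, the set $y\cap x$ consists of at most two disjoint rays. Push each of them off $x$, to the side on which $y\sm x$ is attached to its tip.
\end{proof}

In particular, \emph{every vertex $\gamma$ has a neighbour $\gamma'$ with $\partial\gamma'\neq\partial\gamma$}: start from a third end in $P$, travel to a first point of $\gamma$, and continue along $\gamma$.

\begin{lemma}\label{lem:path}
If $\partial\alpha\neq\partial\beta$, then $\alpha$ and $\beta$ are joined by a path whose intermediate vertices are unicorns of $\alpha$ and $\beta$.
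\end{lemma}

\begin{proof}
Pick $p\in\partial\alpha\sm\partial\beta$ and $r\in\partial\beta\sm\partial\alpha$, and set $x_0=b_0=\beta$. Given $b_k$, follow $\alpha$ from $p$ until it first meets the interior of $b_k$. If this never happens, put $x_{k+1}=\alpha$ and stop. Otherwise let $a_{k+1}$ be the ray travelled, let $b_{k+1}\subset b_k$ be the ray from its tip to $r$, and put $x_{k+1}=a_{k+1}\cup b_{k+1}$.

The first meeting point exists because $p\notin\partial\beta$. In both cases $x_{k+1}\sm x_k$ is an interval of $\alpha$, so $d(x_k,x_{k+1})\leq 1$. Since $r\notin\partial\alpha$, the ray $b_1$ meets $\alpha$ in finitely many points. Each further step discards one or more of them, so the process stops.
\end{proof}

If $\partial\alpha=\partial\beta$, we can first replace $\beta$ by a neighbour with a different pair of ends. This proves Theorem \ref{thm:graph}(1).

\subsection{Surgery along a ray}
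Let $a$ be a ray of $\alpha$ with end $p$. A \emph{surgery of $\gamma$ along $a$} is defined as follows. If $\gamma$ misses $a$, it is $\gamma$ itself. Otherwise, follow $\gamma$ from an end other than $p$ until it first meets $a$, and then follow $a$ to $p$. Every vertex has one or two surgeries along $a$, each equal to $\gamma$ or to a unicorn of $\alpha$ and $\gamma$. The only surgery of $\alpha$ is $\alpha$.

\begin{lemma}\label{lem:lipschitz}
Let $y$ and $y'$ be surgeries of $\gamma$ and $\gamma'$ along $a$. If $d(\gamma,\gamma')\leq1$, then $d(y,y')\leq1$. Consequently, $d(\alpha,y)\leq d(\alpha,\gamma)$ for every $\gamma$.
\end{lemma}

\begin{proof}
Assume $y\neq y'$. If $\gamma$ misses $a$, then $\gamma\neq\gamma'$, and $y=\gamma$ is disjoint from $\gamma'\cup a\supset y'$. The same applies if $\gamma'$ misses $a$. Otherwise we may suppose that $y\cap a\subset y'\cap a$. Then $y\sm y'$ is the open half-line of $\gamma$ used in $y$, and Lemma \ref{lem:push} applies. For the last claim, surger each vertex of a shortest path from $\alpha$ to $\gamma$.
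\end{proof}

\begin{lemma}\label{lem:slim}
Let $x=a\cup b$ be a unicorn. Every vertex $\gamma$ has a surgery $y$, along $a$ or along $b$, with $d(x,y)\leq2$.
\end{lemma}

\begin{proof}
Choose $\gamma'$ equal or adjacent to $\gamma$ and having an end $r\notin\partial x$. If $\gamma'$ misses $x$, put $y'=\gamma'$; this is a surgery of $\gamma'$ along $a$. Otherwise follow $\gamma'$ from $r$ to its first point on $x$. By symmetry we may assume that this point lies on $a$, and we let $y'$ be the resulting surgery along $a$. In either case $y'\sm x$ is connected, so $d(x,y')\leq1$. By Lemma \ref{lem:lipschitz}, any surgery $y$ of $\gamma$ along $a$ has $d(y,y')\leq1$.
\end{proof}

\subsection{Uniform hyperbolicity}
The last two lemmas force unicorns to lie almost on shortest paths.

\begin{prop}\label{prop:between}
If $x=a\cup b$ is a unicorn of $\alpha$ and $\beta$, then $d(\alpha,x)+d(x,\beta)\leq d(\alpha,\beta)+5$.
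\end{prop}

\begin{proof}
Put $s=d(\alpha,x)$ and $t=d(x,\beta)$. If $s\leq2$ or $t\leq2$, the triangle inequality suffices, so let $s,t\geq3$. Given any vertex $\gamma$, take $y$ as in Lemma \ref{lem:slim}. If $y$ is a surgery along $a$, then Lemma \ref{lem:lipschitz} gives
\[
d(\alpha,\gamma)\geq d(\alpha,y)\geq s-2.
\]
If it is a surgery along $b$, then likewise $d(\beta,\gamma)\geq t-2$. So no vertex lies both within $s-3$ of $\alpha$ and within $t-3$ of $\beta$. Therefore $d(\alpha,\beta)>(s-3)+(t-3)$.
\end{proof}

Say that $x$ is \emph{between} $\alpha$ and $\gamma$ if $d(\alpha,x)+d(x,\gamma)\leq d(\alpha,\gamma)+9$.

\begin{cor}\label{cor:between}
Let $x$ be a unicorn of $\alpha$ and $\beta$. For every $\gamma$, either $x$ is between $\alpha$ and $\gamma$, or $x$ is between $\beta$ and $\gamma$.
\end{cor}

\begin{proof}
Take $y$ as in Lemma \ref{lem:slim}, say a surgery along the ray of $\alpha$. It is $\gamma$ or a unicorn of $\alpha$ and $\gamma$, so $d(\alpha,y)+d(y,\gamma)\leq d(\alpha,\gamma)+5$. Replacing $y$ by $x$ adds at most $4$.
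\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}(2)]
Assume first that $\partial\alpha\neq\partial\beta$, and let $\alpha=x_0,\dots,x_n=\beta$ be a path as in Lemma \ref{lem:path}. Let $i\geq1$ be minimal such that $x_i$ is between $\beta$ and one of $\gamma,\omega$; the index $n$ has this property. Since \eqref{eq:four} is symmetric in $\gamma$ and $\omega$, we may assume that $x_i$ is between $\beta$ and $\omega$. Then $x_{i-1}$ is between $\alpha$ and $\gamma$. This is trivial for $i=1$, and for $i>1$ it follows from minimality and Corollary \ref{cor:between}. Hence
\begin{align*}
d(\alpha,\beta)+d(\gamma,\omega)&\leq\big(d(\alpha,x_{i-1})+1+d(x_i,\beta)\big)+\big(d(\gamma,x_{i-1})+1+d(x_i,\omega)\big)\\
&\leq d(\alpha,\gamma)+d(\beta,\omega)+20.
\end{align*}
If $\partial\alpha=\partial\beta$, replace $\beta$ by a neighbour with a different pair of ends. Each side of \eqref{eq:four} changes by at most one, which gives the constant $22$.
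\end{proof}

\subsection{Unbounded orbits}
It remains to project to a subsurface of finite type, in the usual way.

\begin{proof}[Proof of Theorem \ref{thm:graph}(3)]
Let $X$ be a connected union of finitely many, and at least two, of our pairs of pants, so large that no component of $\Sigma\sm X$ contains two ends of $P$. Every vertex $\gamma$ meets $X$, in a union of disjoint geodesic, hence essential, arcs of $X$. Let $\gamma_X$ denote any one of these. Adjacent vertices give disjoint arcs, so for all choices the distance $d_X$ in the arc graph of $X$ satisfies
\[
d_X(\gamma_X,\gamma'_X)\leq d(\gamma,\gamma')+1.
\]
Let $\phi$ be a homeomorphism of $X$ as in Theorem \ref{thm:MM}, extended to $\Sigma$ by the identity. Like $\gamma$, the arc $\phi(\gamma)$ forms no bigon with $\partial X$, so it meets $X$ in the same classes of arcs as its geodesic does. Thus
\[
d(\gamma,\phi(\gamma))\geq d_X(\gamma_X,\phi(\gamma_X))-1,
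\]
and by Theorem \ref{thm:MM} the right-hand side is unbounded as $\phi$ varies.
\end{proof}

\begin{thebibliography}{MM00}

\bibitem[BNV]{BNV} A.~Bar-Natan and Y.~Verberne, \emph{The grand arc graph}, arXiv:2110.14761.

\bibitem[BW]{BW} J.~Bavard and A.~Walker, \emph{Two simultaneous actions of big mapping class groups}, Trans. Amer. Math. Soc. 376 (2023); arXiv:1806.10272.

\bibitem[Bow]{Bowditch} B.~H.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CRS]{CRS} M.~Clay, K.~Rafi and S.~Schleimer, \emph{Uniform hyperbolicity of the curve graph via surgery sequences}, Algebr. Geom. Topol. 14 (2014), 3325--3344.

\bibitem[DFV]{DFV} M.~G.~Durham, F.~Fanoni and N.~G.~Vlamis, \emph{Graphs of curves on infinite-type surfaces with mapping class group actions}, Ann. Inst. Fourier 68 (2018); arXiv:1611.00841.

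\bibitem[FGM]{FGM} F.~Fanoni, T.~Ghaswala and A.~McLeay, \emph{Homeomorphic subsurfaces and the omnipresent arcs}, Ann. H. Lebesgue 4 (2021); arXiv:2003.04750.

\bibitem[Hat]{Hatcher} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem[HPW]{HPW} S.~Hensel, P.~Przytycki and R.~C.~H.~Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015), 755--762.

\bibitem[Kop]{Kopreski} M.~C.~Kopreski, \emph{Prescribed arc graphs}, arXiv:2305.05316.

\bibitem[MR]{MR} K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. 27 (2023).

\bibitem[MM99]{MM1} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MM00]{MM2} H.~A.~Masur and Y.~N.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

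\bibitem[MS]{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.

\bibitem[Ric]{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\end{thebibliography}
\end{document}
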